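\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\ov}{\overline}
\newcommand{\db}{\overline\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[The exponential estimate for Bergman kernels]
{An elementary proof of the exponential estimate for Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ma--Marinescu estimate for the Bergman kernel
of the spin$^c$ Dirac operator, and for all its derivatives, on a symplectic
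manifold of bounded geometry. The decay comes from one integration by parts
with a Lipschitz weight, and its rate is explicit. No heat kernel, resolvent
or spectral theorem is used.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{s0}

Let $(X,\omega)$ be a connected $2n$-dimensional symplectic manifold,
carrying a Hermitian line bundle $L$ and a Hermitian vector bundle $E$. Both
are equipped with Hermitian connections, of curvatures $R^L$ and $R^E$, and
we require $R^L=-2\pi\sqrt{-1}\,\omega$. Fix an $\omega$-compatible almost
complex structure $J$ and a $J$-invariant metric $g^{TX}$, with distance $d$,
Levi-Civita connection $\nabla^{TX}$ and curvature $R^{TX}$.

Put $\Lambda=\Lambda^\bullet(T^{*(0,1)}X)$ and
$E_p=\Lambda\otimes L^p\otimes E$ for $p\in\N^*$. We write $D_p$ for the
spin$^c$ Dirac operator on $E_p$ and $P_p$ for the orthogonal projection of
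$L^2(X,E_p)$ onto $\Ker D_p$. The \emph{Bergman kernel} $P_p(x,x')$ is the
integral kernel of $P_p$ for the Riemannian measure. It is smooth by
ellipticity. We shall prove the following form of
\cite[Theorem 0.1]{MM15}.

\begin{thm}[Ma--Marinescu]\label{main}
Let $g^{TX}$ be complete, with positive injectivity radius, and let
$R^{TX}$, $R^L$, $R^E$, $J$ and each of their covariant derivatives be
bounded on $X$. Suppose that
\begin{equation}\label{pos}
\mu_0:=\inf_{0\neq v\in TX}\frac{\sqrt{-1}R^L(v,Jv)}{|v|^2}>0 .
\end{equation}
Take any $\bc\in\,]0,\sqrt{2\mu_0}[$ and set $\bp_0=2C_L/(2\mu_0-\bc^2)$,
where $C_L$ is the constant of Lemma \ref{lower}. Then for each $k\in\N$
there is $C_k>0$ such that
\begin{equation}\label{est}
\big|P_p(x,x')\big|_{\cC^k}\leqslant C_k\,p^{n+\frac k2}
\exp\big(-\bc\sqrt p\,d(x,x')\big)
\quad\text{for all }p\geqslant\bp_0,\ x,x'\in X.
\end{equation}
\end{thm}

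The left side of \eqref{est} is the sum of the norms at $(x,x')$ of the
covariant derivatives of order at most $k$, taken in both variables. The
choice $\bc=\sqrt{\mu_0}$ gives $\bp_0=2C_L/\mu_0$, the threshold found in
\cite{MM15}.

For weighted spaces of entire functions and $k=0$, estimates of this type go
back to Christ \cite{Ch91}, Delin \cite{De98} and Lindholm \cite{Li01}. The
proof in \cite{MM15}, which builds on \cite{DLM06}, uses finite propagation
speed and the spectral gap to obtain Gaussian bounds for the heat kernel and
its time derivative, and then integrates in time. Kordyukov, Ma and Marinescu
\cite{KMM19} (cf.\ also \cite{Ko22}) developed a second method, for Bochner
Laplacians. They smooth the distance at scale $p^{-1/2}$, estimate powers of
the resolvent in weighted Sobolev spaces of all orders, and integrate over a
contour. That method also handles clusters of nonzero eigenvalues, which ours
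does not.

Closest to this note are the papers of Dall'Ara \cite{Da15} and Berger,
Dall'Ara and Son \cite{BDS}, on holomorphic functions and $k=0$. In
\cite{BDS}, Agmon's method \cite{Ag82} with Lipschitz weights and a
Caccioppoli inequality give the decay of the canonical solution
$\db^*\Box^{-1}u$, with a similar explicit range of exponents. The decay of
the Bergman kernel is deduced from it.

The simplification here is that no operator has to be inverted. The
orthogonal complement of $\Ker D_p$ is the closure of the image of the test
sections, and Agmon's identity for these sections bounds $e^fP_pe^{-f}$ on
$L^2$ directly (Lemma \ref{weight}). The weight is then dropped. All the
pointwise bounds come from a local estimate for solutions of $D_pu=0$,
applied once in each variable, so the weight needs no smoothing.

Conjugation by $e^f$ is the device of Combes and Thomas \cite{CT73}, and
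weighted $L^2$ bounds for holomorphic Bergman projections occur in
\cite{De98,BC00}. The argument for Lemma \ref{lower} is that of
\cite[\S2]{MM02}, and the dilation in Lemma \ref{local} is the one used in
\cite{DLM06,MM15}. We prove both lemmas. The results quoted in the proof of
Theorem \ref{main} are the Bochner identity and the two classical local facts
(a), (b) stated below.

Section \ref{s1} contains the lower bound for $D_p$ and the local estimate.
Theorem \ref{main} is proved in Section \ref{s2}, and Section \ref{s3} treats
holomorphic sections.

\section{Two estimates for the Dirac operator}\label{s1}

We use the conventions of \cite[\S2]{MM02} and \cite[\S1.3]{MM07}, and
identify $TX$ with $T^*X$. Let $\{e_i\}$ and $\{w_j\}$ be orthonormal frames
of $TX$ and $T^{(1,0)}X$. The Clifford action on $\Lambda$ is given by
$c(w_j)=\sqrt2\,\ov w^j\wedge$ and $c(\ov w_j)=-\sqrt2\,i_{\ov w_j}$. For
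real $v$ we have $|c(v)\zeta|=|v||\zeta|$.

The Clifford connection on $\Lambda$ is Hermitian and makes $c$ parallel. It
is the connection induced by the projection of $\nabla^{TX}$ to
$T^{(0,1)}X$, plus a term linear in $\nabla^{TX}J$ which changes the degree
by $\pm2$. Hence its curvature is bounded with all derivatives, and the
covariant derivative of the section $1$ of $\Lambda$ is bounded and takes
values in degree $2$. All induced connections are denoted by $\nabla$, and
$\norm\cdot$ is the $L^2$ norm. The hypotheses of Theorem \ref{main} are in
force throughout.

The operator $D_p=\sum_ic(e_i)\nabla_{e_i}$ is elliptic and formally
self-adjoint, and it exchanges even and odd forms. For a real Lipschitz
function $\rho$ and a locally Lipschitz section $s$,
\begin{equation}\label{leibniz}
D_p(\rho s)=\rho D_ps+c(d\rho)s\quad\text{almost everywhere.}
\end{equation}
By $\Ker D_p$ we mean the space of $L^2$ distributional solutions of
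$D_pu=0$. They are smooth, and since $X$ is complete they form the kernel of
the self-adjoint extension used in \cite{MM15}. By the definition of a
distributional solution,
\begin{equation}\label{perp}
(\Ker D_p)^\perp=\ov{D_p\,\cC^\infty_0(X,E_p)} .
\end{equation}

\begin{lemma}\label{lower}
There is $C_L>0$, depending only on $n$ and on bounds for $R^{TX}$, $R^E$
and $\nabla^{TX}J$, such that
\begin{equation}\label{gap}
\norm{D_ps}^2\geqslant(2p\mu_0-C_L)\norm s^2
\end{equation}
for all $p$ and all compactly supported Lipschitz sections $s$ of $E_p$
whose component of degree $0$ vanishes.
\end{lemma}

\begin{proof}
By approximation in $H^1$ we may take $s$ smooth. For a Hermitian bundle $F$
with Hermitian connection, let $D_{p,F}$ be the Dirac operator on
$\Lambda\otimes L^p\otimes F$. The Bochner identity
\cite[Theorem II.8.2]{LM89} reads
\[
D_{p,F}^2=\nabla^*\nabla+\frac p2\sum_{i,j}R^L(e_i,e_j)c(e_i)c(e_j)+Q_F,
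\qquad
Q_F=\frac12\sum_{i,j}c(e_i)c(e_j)R^{\Lambda\otimes F}(e_i,e_j).
\]
At a given point, choose $\{w_j\}$ so that the $(1,1)$-form $R^L$ satisfies
$R^L(w_i,\ov w_j)=\nu_j\delta_{ij}$. Then $\nu_j\geqslant\mu_0$, and the
coefficient of $p$ is
\[
\frac12\sum_j\nu_j\big(c(\ov w_j)c(w_j)-c(w_j)c(\ov w_j)\big)=2N-\tau,
\qquad N=\sum_j\nu_j\,\ov w^j\wedge i_{\ov w_j},\quad\tau=\sum_j\nu_j .
\]
So every smooth compactly supported section $\sigma$ satisfies
\begin{equation}\label{bochner}
\norm{D_{p,F}\sigma}^2=\norm{\nabla\sigma}^2
+p\langle(2N-\tau)\sigma,\sigma\rangle+\langle Q_F\sigma,\sigma\rangle .
\end{equation}

We use \eqref{bochner} twice: with $F=E$ and $\sigma=s$, and with
$F=\Lambda\otimes E$ and $\sigma=1\otimes s$. In the second case $c$ and $N$
act on the factor $1$, so $N(1\otimes s)=0$. Also
$|\nabla(1\otimes s)|^2=|\nabla s|^2+|\nabla1|^2|s|^2$, because $\nabla1$ is
orthogonal to $1$. Subtracting the two identities removes
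$\norm{\nabla s}^2$ and $\tau$, and leaves
\[
\norm{D_ps}^2-\norm{D_{p,\Lambda\otimes E}(1\otimes s)}^2
\geqslant2p\langle Ns,s\rangle-C_L\norm s^2
\]
for any $C_L\geqslant\sup_X(|Q_E|+|Q_{\Lambda\otimes E}|+|\nabla1|^2)$.
Since $N\geqslant\mu_0$ in positive degrees, \eqref{gap} follows.
\end{proof}

For the local estimate we need two standard facts, neither of which involves
$p$.

\smallskip
(a) \emph{Bounded geometry in coordinates} \cite{Ei91}. Suppose that the
injectivity radius is positive, and that $R^{TX}$ and the curvature of a
Hermitian connection are bounded with all covariant derivatives. Then there
is $r>0$, smaller than the injectivity radius, with the following property.
In normal coordinates $Z$ on the ball $B(x,r)$, and in a unitary frame
parallel along the rays from $x$, the functions $g_{ij}$, $g^{ij}$, the
connection form, and each of their derivatives are bounded independently of
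$x$.

\smallskip
(b) \emph{Interior regularity} (the interior elliptic estimate
\cite[\S5.11]{Ta11} and the Sobolev embedding). Let
$\sum_jM_j\partial_j+M_0$ be a square system with smooth coefficients on
$\{|Z|<r\}\subset\R^{2n}$. Suppose that
$|\sum_j\xi_jM_j\zeta|\geqslant\kappa|\xi||\zeta|$ for all real $\xi$ and all
$\zeta$, with $\kappa>0$. Then its solutions satisfy
$|\partial^\gamma v(0)|\leqslant C\norm v_{L^2(|Z|<r)}$. The constant depends
only on $\gamma$, $r$, $\kappa$, the dimensions, and bounds for the
coefficients and finitely many of their derivatives.

\smallskip
We fix $r$ as in (a) for the bundles $L$, $E$ and $\Lambda$.

\begin{lemma}\label{local}
For each $j\in\N$ there is $K_j>0$ such that, for all $p\in\N^*$, all
$x\in X$ and all smooth solutions of $D_pu=0$,
\begin{equation}\label{mean}
|\nabla^ju(x)|\leqslant K_j\,p^{\frac{n+j}2}\norm u_{L^2(B(x,r/\sqrt p))}.
\end{equation}
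\end{lemma}

\begin{proof}
In the coordinates and frames of (a),
$\nabla=d+\Gamma^{\Lambda\otimes E}+p\Gamma^L$, with $\Gamma^L(0)=0$. The
matrices $c(dZ^i)$ are bounded. So are all their derivatives, by induction
from (a) and the equation $\nabla c=0$.

Put $t=p^{-1/2}\leqslant1$ and $v(Z)=u(tZ)$ for $|Z|<r$. This substitution
turns $t\nabla_{\partial_i}$ into
\[
\nabla_{t,i}=\partial_i+t\,\Gamma^{\Lambda\otimes E}_i(tZ)
+t^{-1}\Gamma^L_i(tZ).
\]
As $\Gamma^L(0)=0$, the coefficients of $\nabla_{t,i}$ and each of their
derivatives are bounded independently of $t$ and $x$. Thus (b) applies, with
uniform constants, to the equation $\sum_ic(dZ^i)(tZ)\nabla_{t,i}v=0$.
Moreover $t^j\nabla^ju(x)$ is a linear combination of the
$\partial^\gamma v(0)$, $|\gamma|\leqslant j$, with uniformly bounded
coefficients. Hence
\[
t^j|\nabla^ju(x)|\leqslant C\norm v_{L^2(|Z|<r)}
\leqslant K_j\,t^{-n}\norm u_{L^2(B(x,rt))}.\qedhere
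\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s2}

\begin{lemma}\label{weight}
Let $0\leqslant a<\lambda$ with $\lambda^2\leqslant2p\mu_0-C_L$. If
$f:X\to\R$ is bounded and $a$-Lipschitz, then
\begin{equation}\label{weighted}
\norm{e^fP_ps}\leqslant\frac{2\lambda}{\lambda-a}\,\norm{e^fs}
\quad\text{for all }s\in L^2(X,E_p).
\end{equation}
\end{lemma}

\begin{proof}
We first check that $\Ker D_p$ consists of even forms. The odd part $v$ of an
element of $\Ker D_p$ lies again in $\Ker D_p$. By completeness,
$\chi_R=\max\{0,1-d(x_0,\cdot)/R\}$ has compact support, so \eqref{leibniz}
and \eqref{gap} give
\begin{equation}\label{cutoff}
\lambda\norm{\chi_Rv}\leqslant\norm{D_p(\chi_Rv)}
=\norm{c(d\chi_R)v}\leqslant\norm v/R .
\end{equation}
Letting $R\to\infty$ we get $v=0$. Thus $P_p$ kills odd forms. As even and
odd forms are pointwise orthogonal, it suffices to prove \eqref{weighted} for
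even $s$.

Set $u=P_ps$ and $\rho=e^f$. For a smooth compactly supported odd form
$\eta$, put
\[
\alpha=D_p(\rho\eta),\qquad\beta=c(d\rho)\eta .
\]
From \eqref{leibniz}, \eqref{gap} and $|d\rho|\leqslant a\rho$ we have
\begin{equation}\label{ab}
\rho D_p\eta=\alpha-\beta,\qquad
D_p(\rho^2\eta)=\rho(\alpha+\beta),\qquad
\norm\beta\leqslant a\norm{\rho\eta}\leqslant\frac a\lambda\norm\alpha .
\end{equation}
Since $D_pu=0$, integration by parts gives
$\langle\rho u,\alpha+\beta\rangle=\langle u,D_p(\rho^2\eta)\rangle=0$.
Therefore
\[
\norm\alpha^2-\norm\beta^2
=\re\big\langle\rho(u+D_p\eta),\alpha+\beta\big\rangle
\leqslant\norm{\rho(u+D_p\eta)}\,\big(\norm\alpha+\norm\beta\big).
\]
So $\norm\alpha-\norm\beta\leqslant\norm{\rho(u+D_p\eta)}$, and \eqref{ab}
yields
\begin{equation}\label{key}
\norm{\rho D_p\eta}\leqslant\norm\alpha+\norm\beta
\leqslant\frac{\lambda+a}{\lambda-a}\big(\norm\alpha-\norm\beta\big)
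\leqslant\frac{\lambda+a}{\lambda-a}\norm{\rho(u+D_p\eta)} .
\end{equation}
By \eqref{perp}, the even form $s-u$ is an $L^2$ limit of such forms
$D_p\eta$. As $\rho$ is bounded, \eqref{key} gives in the limit
$\norm{\rho(s-u)}\leqslant\frac{\lambda+a}{\lambda-a}\norm{\rho s}$. Now
\eqref{weighted} follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b=(\mu_0+\bc^2/2)^{1/2}$. Then $\bc<b<\sqrt{2\mu_0}$, and the condition
$p\geqslant\bp_0$ means $b^2p\leqslant2p\mu_0-C_L$. Fix such a $p$ and two
points $x,x'$. We apply Lemma \ref{weight} with
\[
\lambda=b\sqrt p,\qquad a=\bc\sqrt p,\qquad
f=a\min\{d(\cdot,x'),\,d(x,x')\}.
\]
On $B'=B(x',r/\sqrt p)$ we have $f\leqslant\bc r$, and on
$B=B(x,r/\sqrt p)$ we have $f\geqslant a\,d(x,x')-\bc r$. Hence, with
$M=2be^{2\bc r}/(b-\bc)$,
\begin{equation}\label{balls}
\norm{P_ps}_{L^2(B)}\leqslant Me^{-\bc\sqrt p\,d(x,x')}\norm s
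\quad\text{for }s\in\cC^\infty_0(B',E_p).
\end{equation}

Given a unit vector $\xi\in(T^*_xX)^{\otimes j}\otimes E_{p,x}$, consider the
section
\[
u_\xi(y)=\big(\nabla^j_xP_p(x,y)\big)^*\xi .
\]
It solves $D_pu_\xi=0$, because $P_p(x,y)^*=P_p(y,x)$ is annihilated by $D_p$
in the variable $y$, and so are its derivatives in $x$. For
$s\in\cC^\infty_0(B',E_p)$, Lemma \ref{local} at $x$ and \eqref{balls} give
\[
|\langle s,u_\xi\rangle|=\big|\big\langle\nabla^j(P_ps)(x),\xi\big\rangle\big|
\leqslant K_jM\,p^{\frac{n+j}2}e^{-\bc\sqrt p\,d(x,x')}\norm s .
\]
Taking the supremum over $\norm s=1$ bounds $\norm{u_\xi}_{L^2(B')}$. Lemma
\ref{local}, applied now to $u_\xi$ at $x'$, shows that
\[
|\nabla^lu_\xi(x')|\leqslant K_jK_lM\,p^{n+\frac{j+l}2}
e^{-\bc\sqrt p\,d(x,x')} .
\]
As $\xi$ runs through an orthonormal basis, the squares of the left sides add
up to $|\nabla^j_x\nabla^l_{x'}P_p(x,x')|^2$. Summing over $j+l\leqslant k$
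proves \eqref{est}.
\end{proof}

\section{The holomorphic case}\label{s3}

Suppose now that $J$ is integrable, and that $L$ and $E$ are holomorphic and
carry their Chern connections. The metric $g^{TX}$ need not be K\"ahler. The
same proof gives the holomorphic version of the estimate, also due to
\cite{MM15}.

\begin{thm}\label{hol}
Under the hypotheses of Theorem \ref{main}, let $0<\bc<\sqrt{2\mu_0}$. Then
the kernel of the orthogonal projection onto the space
$H^0_{(2)}(X,L^p\otimes E)$ of $L^2$ holomorphic sections satisfies
\eqref{est}, for a possibly larger $\bp_0$ independent of $k$.
\end{thm}

\begin{proof}
Let $\widehat D_p=\sqrt2(\db+\db^*)$ on $E_p$. Then $\widehat D_p=D_p+A$,
where $A$ is an endomorphism of $\Lambda$ given by a universal linear
expression in $\nabla^{TX}J$ (see \cite{Bi89}, \cite[\S1.4]{MM07}). In
particular $A$ is independent of $p$ and bounded with all derivatives, so the
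proof of Lemma \ref{local} applies to $\widehat D_p$.

With $b$ as above, take $p$ so large that
$\sqrt{2p\mu_0-C_L}-\sup_X|A|\geqslant\lambda:=b\sqrt p$. Then
$\norm{\widehat D_ps}\geqslant\lambda\norm s$ for the sections $s$ of Lemma
\ref{lower}. Like $D_p$, the operator $\widehat D_p$ is elliptic, odd and
formally self-adjoint, and satisfies \eqref{leibniz}. Section \ref{s2} uses
nothing else, so \eqref{est} holds for the projection onto
$\Ker\widehat D_p$.

It remains to identify this space. Let $v$ be the component of degree
$q\geqslant1$ of one of its elements. Since $\widehat D_p^2$ preserves the
degree, $\widehat D_p^2v=0$, and by \eqref{leibniz}
\[
0=\re\big\langle\widehat D_pv,\widehat D_p(\chi_R^2v)\big\rangle
=\norm{\widehat D_p(\chi_Rv)}^2-\norm{c(d\chi_R)v}^2 .
\]
Thus \eqref{cutoff} holds for $\widehat D_p$, and $v=0$. In degree $0$ we
have $\widehat D_p=\sqrt2\,\db$, so
$\Ker\widehat D_p=H^0_{(2)}(X,L^p\otimes E)$.
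\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag82} S. Agmon, \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Math. Notes 29, Princeton Univ. Press,
1982.

\bibitem{BDS} F. Berger, G. M. Dall'Ara and D. N. Son, \emph{Exponential
decay of Bergman kernels on complete Hermitian manifolds with Ricci curvature
bounded from below}, arXiv:1804.07540.

\bibitem{BC00} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping
property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem{Bi89} J.-M. Bismut, \emph{A local index theorem for non K\"ahler
manifolds}, Math. Ann. \textbf{284} (1989), 681--699.

\bibitem{Ch91} M. Christ, \emph{On the $\db$ equation in weighted $L^2$ norms
in $\C^1$}, J. Geom. Anal. \textbf{1} (1991), 193--230.

\bibitem{CT73} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys.
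\textbf{34} (1973), 251--270.

\bibitem{DLM06} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion
of Bergman kernel}, J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem{Da15} G. M. Dall'Ara, \emph{Pointwise estimates of weighted Bergman
kernels in several complex variables}, Adv. Math. \textbf{285} (2015);
arXiv:1502.00865.

\bibitem{De98} H. Delin, \emph{Pointwise estimates for the weighted Bergman
projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\db$
equation}, Ann. Inst. Fourier \textbf{48} (1998), 967--997.

\bibitem{Ei91} J. Eichhorn, \emph{The boundedness of connection coefficients
and their derivatives}, Math. Nachr. \textbf{152} (1991), 145--158.

\bibitem{Ko22} Yu. A. Kordyukov, \emph{Semiclassical spectral analysis of the
Bochner--Schr\"odinger operator on symplectic manifolds of bounded geometry},
Anal. Math. Phys. \textbf{12} (2022); arXiv:2012.14196.

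\bibitem{KMM19} Yu. A. Kordyukov, X. Ma and G. Marinescu, \emph{Generalized
Bergman kernels on symplectic manifolds of bounded geometry}, Comm. Partial
Differential Equations \textbf{44} (2019); arXiv:1806.06401.

\bibitem{LM89} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry},
Princeton Univ. Press, 1989.

\bibitem{Li01} N. Lindholm, \emph{Sampling in weighted $L^p$ spaces of entire
functions in $\C^n$ and estimates of the Bergman kernel}, J. Funct. Anal.
\textbf{182} (2001), 390--426.

\bibitem{MM02} X. Ma and G. Marinescu, \emph{The spin$^c$ Dirac operator on
high tensor powers of a line bundle}, Math. Z. \textbf{240} (2002), 651--664.

\bibitem{MM07} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities
and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem{MM15} X. Ma and G. Marinescu, \emph{Exponential estimate for the
asymptotics of Bergman kernels}, Math. Ann. \textbf{362} (2015);
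arXiv:1310.3776 (numbering as in the preprint).

\bibitem{Ta11} M. E. Taylor, \emph{Partial differential equations I. Basic
theory}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
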